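\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\nRe}{Re}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Group synchronization in delay-coupled networks with noncommuting coupling matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study group and cluster synchronization in networks with several link types and delay times, without assuming that the coupling matrices commute or are symmetric or diagonalizable. By summing the responses along all paths between the groups, we construct a master stability function that does not depend on the network. The topology enters only through its argument, which is the list of Dobrushin coefficients of the coupling matrices or their transverse joint spectral radius. The function bounds the transverse exponent of every network, and we prove that the bound is optimal. For any bounded synchronous dynamics, chaos included, it gives the exact growth rate of the worst-case amplification. For stationary and periodic dynamics it equals the supremum of the transverse Floquet exponents of finite networks. This yields a necessary and sufficient condition for stability on all networks with positive weights. In a solvable example every commuting network is stable, while a noncommuting network of four nodes is unstable and attains the bound.
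\end{abstract}

\maketitle

\section{Introduction}

Networks of oscillators often synchronize in parts, so that the nodes form groups which are internally synchronous but follow different trajectories \cite{PIK01,SOR07,PEC14}. In optical and neural systems the links between these nodes carry time delays, and the delays and coupling functions usually differ from one type of link to another.

The master stability function (MSF) of Pecora and Carroll \cite{PEC98} splits the stability problem into a part that depends on the dynamics and a part that depends on the topology. Sorrentino and Ott \cite{SOR07} carried it over to two groups. Dahms, Lehnert, and Sch\"oll \cite{DAH12} treated $M$ delay-coupled groups arranged in a ring and found an $M$-fold rotational symmetry of the MSF. They also admitted further links, for instance inside the groups, provided that the coupling matrices commute.

Much later work has dealt with this restriction. Symmetries \cite{PEC14}, simultaneous block diagonalization \cite{IRV12,ZHA20}, and block triangularization \cite{BRA21} reduce the variational equation of a given network, but for random networks the blocks typically remain about as large as the network \cite{PAN22}. For multilayer networks there are an exact formulation whose dimension grows with the number of nodes \cite{GEN16}, a mean-field approximation \cite{GEN22}, and sufficient conditions for directed layers \cite{WU20}. A recent MSF for heterogeneous delay-coupled networks is exact under a simultaneous triangularization condition \cite{BAR26}.

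Here we separate dynamics from topology with no algebraic condition on the coupling matrices. Without such a condition, eigenvalues no longer determine the exponent of an individual network. We therefore determine the exact worst case over all directed networks with given contraction coefficients. Such coefficients and the joint spectral radius were used for coupled maps with a single, time-varying coupling matrix in Refs.~\cite{WU06,LU07}. Our upper bound is the analog for delay equations of a matrix inequality of Ogura, Preciado, and Jungers \cite{OGU16}, who used it to estimate the 1-radius of a set of matrices \cite{JIA95,PRO97}. Related exact results for uncertainties bounded in Hilbert space norms are given in Refs.~\cite{BAL14,SHA25}. The main new step is the converse: whenever the bound is positive for a periodic state, we construct a finite network that is unstable. All results are analytical.

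Section~\ref{sec:model} sets up the model. In Sec.~\ref{sec:msf} we derive the new MSF and state our results, and in Sec.~\ref{sec:sym} we relate it to the conventional MSF and its symmetry. A solvable example follows in Sec.~\ref{sec:example}. The worst-case networks for periodic dynamics are constructed in Sec.~\ref{sec:worst}, and excitatory networks are treated in Sec.~\ref{sec:exc}. Section~\ref{sec:concl} concludes. Two appendices contain an operator inequality and the nonlinear stability proof.

\section{Group dynamics with several link types}
\label{sec:model}

Let group $k=1,\ldots,M$ consist of $N_k$ nodes with states $\bx_i^{(k)}\in\mathbb{R}^{d_k}$. The links come in $m$ types $e$. Type $e$ leads from a group $e_-$ to a group $e_+$, which may coincide. It has a delay $\tau_e\ge0$, a coupling function $\mathbf{H}^{(e)}$ that includes the coupling strength, and a real $N_{e_+}\times N_{e_-}$ matrix $\bA^{(e)}$ with unit row sums. The network equation is
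\begin{align}
\dot\bx_i^{(k)}={}&\mathbf{F}^{(k)}(\bx_i^{(k)})\nonumber\\
&+\sum_{e:\,e_+=k}\sum_j A^{(e)}_{ij}\,
\mathbf{H}^{(e)}\big(\bx_i^{(k)},\bx_j^{(e_-)}(t-\tau_e)\big),
\label{eq:net}
\end{align}
with twice continuously differentiable $\mathbf{F}^{(k)}$ and $\mathbf{H}^{(e)}$. The ring of Ref.~\cite{DAH12} has $m=M$, and the two-matrix model of that paper has $m=2M$. By a \emph{network} $\bA$ we mean a choice of the sizes $N_k$ and the matrices $\bA^{(e)}$. All other ingredients are fixed. A network is \emph{excitatory} if no matrix entry is negative.

On the synchronization manifold the dynamics is the same for all networks:
\begin{equation}
\dot\bx_s^{(k)}=\mathbf{F}^{(k)}(\bx_s^{(k)})
+\sum_{e:\,e_+=k}\mathbf{H}^{(e)}\big(\bx_s^{(k)},\bx_s^{(e_-)}(t-\tau_e)\big).
\label{eq:sync}
\end{equation}
We fix a solution that is bounded for $t\in\mathbb{R}$. Small deviations from it obey
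\begin{equation}
\dot\bxi_i^{(k)}=\bJ_k(t)\bxi_i^{(k)}
+\sum_{e:\,e_+=k}\bK_e(t)\sum_jA^{(e)}_{ij}\bxi_j^{(e_-)}(t-\tau_e),
\label{eq:var}
\end{equation}
where $\bJ_k=D\mathbf{F}^{(k)}+\sum_{e_+=k}D_1\mathbf{H}^{(e)}$ and $\bK_e=D_2\mathbf{H}^{(e)}$ are bounded and continuous in $t$. With $d=\sum_kd_k$, we collect the $\bJ_k$ in a block diagonal $d\times d$ matrix $\bJ$. We also regard $\bK_e$ as a $d\times d$ matrix whose only nonzero block is $(e_+,e_-)$.

The synchronization error is measured by
\begin{equation}
\osc\bxi=\max_k\max_{i,j}\|\bxi_i^{(k)}-\bxi_j^{(k)}\|,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. The matching measure for a matrix with unit row sums is the Dobrushin coefficient \cite{SEN81}
\begin{equation}
\delta(\bA)=\tfrac12\max_{i,i'}\sum_j|A_{ij}-A_{i'j}| .
\end{equation}
The difference of two rows is at most $\delta(\bA)$ times a difference of two probability vectors. Hence $\osc(\bA v)\le\delta(\bA)\osc v$, also when the entries of $v$ are vectors. For scalar entries, $\delta(\bA)$ is the operator norm of $\bA$ on the transverse space, i.e., on vectors modulo constants. It is submultiplicative, and it is at most one for nonnegative matrices. For $r=(r_e)$ with $r_e\ge0$, let $\mathcal{N}(r)$ be the class of all networks, of any size, with $\delta(\bA^{(e)})\le r_e$ for every $e$.

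Let $G_\bA(t,t_0)$ be the supremum of $\osc\bxi(t)$ over the solutions of Eq.~\eqref{eq:var} that vanish before $t_0$ and start from a kick with $\osc\bxi(t_0)\le1$. For a nonnegative function $f(t,t_0)$ we write
\begin{equation}
\gr f=\limsup_{t\to\infty}\frac1t\ln\sup_{t_0}f(t_0+t,t_0).
\end{equation}
The transverse exponent of the network is $\Lambda_\perp(\bA)=\gr G_\bA$. By variation of constants \cite{HAL93}, every solution satisfies $\osc\bxi(t)=O(e^{\beta t})$ for all $\beta>\Lambda_\perp$. For periodic dynamics $\Lambda_\perp$ is the largest real part of a transverse Floquet exponent. For chaotic dynamics it is the uniform exponent, which also accounts for the least stable stretches of the trajectory.

\section{The path master stability function}
\label{sec:msf}

We expand Eq.~\eqref{eq:var} in the links that a perturbation traverses. Let $w=e_1\cdots e_n$ be a word of length $|w|=n$ in the link types, and put $r_w=r_{e_1}\cdots r_{e_n}$. The word is a \emph{path} if $(e_j)_-=(e_{j+1})_+$ for all $j$. In that case we put $\bA^w=\bA^{(e_1)}\cdots\bA^{(e_n)}$.

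Let $\Phi(t,t_0)$ be the fundamental matrix of $\dot{\boldsymbol\eta}=\bJ\boldsymbol\eta$. The \emph{path responses} are the $d\times d$ matrices that vanish for $t<t_0$ and otherwise are given by $\bU_\emptyset=\Phi$ for the empty word and
\begin{equation}
\bU_{ew}(t,t_0)=\int_{t_0}^t\Phi(t,t')\bK_e(t')\bU_w(t'-\tau_e,t_0)\,dt'.
\label{eq:U}
\end{equation}
They vanish unless $w$ is a path, and they do not depend on the network. We define the \emph{path MSF} by
\begin{equation}
\Omega(r)=\gr S_r,\qquad S_r(t,t_0)=\sum_wr_w\|\bU_w(t,t_0)\| .
\label{eq:Omega}
\end{equation}

The number $\lambda_0=\Omega(0)=\gr\|\Phi\|$ is the exponent of the instantaneous part of Eq.~\eqref{eq:var}. It is finite because $\bJ$ is bounded. For any $\beta>\lambda_0$, induction in Eq.~\eqref{eq:U} gives constants $C,C'$ with
\begin{equation}
\|\bU_w(t,t_0)\|\le Ce^{\beta(t-t_0)}\frac{[C'(t-t_0)]^{|w|}}{|w|!}.
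\label{eq:fact}
\end{equation}
Thus $S_r$ converges, and $\lambda_0\le\Omega(r)\le\beta+C'\sum_er_e$. The function $\Omega$ is nondecreasing in each $r_e$, and $\Omega(\theta r)$ is convex in $\ln\theta$ by H\"older's inequality. It follows that $\theta\mapsto\Omega(\theta r)$ is continuous on $[0,\infty)$, a fact that we use several times.

The role of the largest modulus of a transverse eigenvalue is taken by the transverse joint spectral radius \cite{ROT60}
\begin{equation}
\hat\gamma(\bA)=\lim_{n\to\infty}\max_{|w|=n}\delta(\bA^w)^{1/n},
\end{equation}
where the maximum runs over paths. Writing $\one=(1,\ldots,1)$, we can now state our three results.

(i) \emph{Every network satisfies}
\begin{equation}
\Lambda_\perp(\bA)\le\Omega(\hat\gamma(\bA)\one),
\label{eq:R1}
\end{equation}
\emph{and every network in $\mathcal{N}(r)$ satisfies $\Lambda_\perp(\bA)\le\Omega(r)$.}

(ii) \emph{For every bounded synchronous trajectory and all $t\ge t_0$,}
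\begin{equation}
d^{-2}S_r(t,t_0)\le\sup_{\bA\in\mathcal{N}(r)}G_\bA(t,t_0)\le S_r(t,t_0).
\label{eq:R2}
\end{equation}

(iii) \emph{If $\bJ$ and the $\bK_e$ are constant or have a common period, then}
\begin{equation}
\sup_{\bA\in\mathcal{N}(r)}\Lambda_\perp(\bA)=\Omega(r).
\label{eq:R3}
\end{equation}

Networks in $\mathcal{N}(\theta\one)$ have $\hat\gamma\le\theta$. So for periodic dynamics no function of $\hat\gamma$, or of the Dobrushin coefficients, can improve on (i). We prove (i) and (ii) now, and (iii) in Sec.~\ref{sec:worst}.

Iterating the integral form of Eq.~\eqref{eq:var} shows that the response to a kick $v$ is
\begin{equation}
\bxi(t)=\sum_w[\bA^w\otimes\bU_w(t,t_0)]\,v.
\label{eq:dyson}
\end{equation}
Here each path maps its initial group to its final group, and the empty word acts on every node through $\Phi$. Therefore
\begin{equation}
G_\bA(t,t_0)\le\sum_w\delta(\bA^w)\|\bU_w(t,t_0)\|,
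\label{eq:upper}
\end{equation}
with coefficient one for the empty word. In $\mathcal{N}(r)$ we have $\delta(\bA^w)\le r_w$, which gives the second part of (i) and the upper bound in (ii). For $\theta>\hat\gamma$ we have $\delta(\bA^w)\le C\theta^{|w|}$, and letting $\theta\downarrow\hat\gamma$ gives Eq.~\eqref{eq:R1}.

The same argument yields $\Lambda_\perp\le\Omega(r)$ if the $r_e$ are the operator norms of the $\bA^{(e)}$ for any other norms on the transverse spaces. For symmetric matrices one may thus use the largest moduli of their transverse eigenvalues. Since Eq.~\eqref{eq:upper} holds for each $t_0$, (i) also holds for ordinary Lyapunov exponents if the supremum over $t_0$ is dropped on both sides.

All our lower bounds use networks with equal group sizes $N$ and
\begin{equation}
\bA^{(e)}=r_e\bB^{(e)}+(1-r_e)\boldsymbol\Pi .
\label{eq:elem}
\end{equation}
Each row of $\bB^{(e)}$ contains a single one and otherwise zeros, so that $\bB^{(e)}$ assigns one input to each node. All entries of $\boldsymbol\Pi$ equal $1/N$. We call these networks \emph{elementary}. They belong to $\mathcal{N}(r)$. Their weights are strictly positive if all $r_e<1$, and they are unweighted if all $r_e=1$.

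To prove the lower bound in (ii), fix $t$ and $t_0$. Choose a matrix entry $(\alpha,\alpha')$ with $\sum_wr_w|(\bU_w)_{\alpha\alpha'}|\ge S_r/d^2$, and let $c_w=\pm1$ be the sign of $(\bU_w)_{\alpha\alpha'}$. In every group, label the nodes by pairs $(u,\pm)$, where $u$ is a word with $|u|\le L$. Let the $\bB^{(e)}$ input of $(u,\pm)$ come from $(ue,\pm)$ if $|u|<L$, and from $(\emptyset,\pm)$ if $|u|=L$.

In the group that contains coordinate $\alpha'$, kick this coordinate of node $(u,\pm)$ by $\pm c_u/2$. Then $\osc v\le1$. The kick is odd under $+\leftrightarrow-$, and the $\bB^{(e)}$ preserve this property, so $\boldsymbol\Pi$ does not contribute. By Eq.~\eqref{eq:dyson}, coordinate $\alpha$ of the nodes $(\emptyset,+)$ and $(\emptyset,-)$ differs at time $t$ by at least
\begin{equation}
\sum_{|w|\le L}r_w|(\bU_w)_{\alpha\alpha'}|-\sum_{|w|>L}r_w\|\bU_w\| .
\end{equation}
Letting $L\to\infty$ completes the proof of (ii).

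Consequently, $\Omega(r)<0$ is necessary and sufficient for an estimate $G_\bA\le Ce^{-\kappa(t-t_0)}$ with the same $C$ and $\kappa>0$ for all networks in $\mathcal{N}(r)$. Appendix~\ref{app:nonlin} turns this estimate into a basin of attraction whose width does not depend on the network size.

\section{Symmetry and relation to the conventional MSF}
\label{sec:sym}

For commuting matrices one uses the master stability equation
\begin{equation}
\dot{\boldsymbol\eta}=\bJ\boldsymbol\eta+\sum_e\gamma_e\bK_e\boldsymbol\eta(t-\tau_e),\qquad\gamma_e\in\mathbb{C}.
\label{eq:mse}
\end{equation}
Its fundamental matrix is $\sum_w\gamma_w\bU_w$, whose growth rate we denote by $\Lambda(\gamma)$. Hence
\begin{equation}
\sup_{|\gamma_e|\le r_e}\Lambda(\gamma)\le\Omega(r).
\label{eq:polydisc}
\end{equation}
On the left, paths that use the same links in a different order always receive the same weight, so their responses can cancel. A general network can undo this cancellation.

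Both functions are invariant under rescalings of the groups. Replacing $\gamma_e$ by $\gamma_eg_{e_+}/g_{e_-}$, with nonzero constants $g_k$, multiplies $\gamma_w$ by a factor that depends only on the end points of the path. For the ring, $g_k=e^{2\pi ik/M}$ gives the rotational symmetry of Ref.~\cite{DAH12}. The same argument applies to $\Omega$ with $g_k>0$. For the ring, $\Omega$ therefore depends on $r$ only through the product $\prod_er_e$.

In fact, for the ring
\begin{equation}
\Omega(r)=\sup_{\zeta\in\mathbb{C},\,|\zeta|\le1}\Lambda(\zeta r).
\label{eq:ring}
\end{equation}
To see this, let $\beta$ exceed the right-hand side. For each $\zeta$ on the unit circle there is a time $T$ over which the solution operator of Eq.~\eqref{eq:mse} has norm at most $e^{\beta T}/2$, for every starting time. By Gronwall's inequality the norm stays below $e^{\beta T}$ for nearby $\zeta$. By compactness, the fundamental matrix is then bounded by $Ce^{\beta(t-t_0)}$ on the whole circle. Cauchy's estimate gives the same bound for $\sum_{|w|=n}r_w\bU_w$. The $M$ paths of length $n$ occupy different blocks of this matrix, so each of them obeys the bound separately. Thus $\Omega(\theta r)\le\beta$ for $\theta<1$, and Eq.~\eqref{eq:ring} follows by continuity and Eq.~\eqref{eq:polydisc}.

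By Gelfand's formula, $\hat\gamma$ is in this case the largest modulus of a transverse eigenvalue of the block coupling matrix. For the ring, Eq.~\eqref{eq:R1} thus reduces to evaluating the MSF of Ref.~\cite{DAH12} on the smallest disc about the origin that contains the transverse spectrum.

Equality holds in Eq.~\eqref{eq:polydisc} also for cooperative dynamics, where the $\bK_e$ and the off-diagonal entries of $\bJ$ are nonnegative. Then all $\bU_w$ are nonnegative, and $\Omega(r)=\Lambda(r)$.

\section{Example: two noncommuting layers}
\label{sec:example}

The gap in Eq.~\eqref{eq:polydisc} can be arbitrarily large. Take one group with $d=3$, $\bJ=-\mathbf{I}$, and two link types with a common delay $\tau$ and
\begin{equation}
\bK_1=\sigma\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\quad
\bK_2=\sigma\begin{pmatrix}0&0&0\\1&0&0\\0&-1&0\end{pmatrix},
\end{equation}
where $\sigma>0$. This is a classical pair for which every combination $\gamma_1\bK_1+\gamma_2\bK_2$ is nilpotent \cite{MAT91}. Hence $\Lambda(\gamma)=-1$ on all of $\mathbb{C}^2$. Commuting matrices can be triangularized simultaneously, so every commuting network is stable for all $\sigma$ and $\tau$.

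For $|w|=n$ we have $\bU_w=u_n(t-t_0)\bK_{e_1}\cdots\bK_{e_n}$ with
\begin{equation}
u_n(t)=e^{-(t-n\tau)}(t-n\tau)^n/n!\quad\text{for }t\ge n\tau,
\end{equation}
and $u_n=0$ before. Each column of $\bK_e$ has at most one nonzero entry, so no cancellation occurs in these products. Let $r_1r_2>0$. Up to constant factors, the sum of $r_w\|\bK_{e_1}\cdots\bK_{e_n}\|$ over $|w|=n$ then equals $\|(r_1|\bK_1|+r_2|\bK_2|)^n\|$, with absolute values taken entrywise. The matrix in parentheses has the eigenvalues $0$ and $\pm\mu$, where $\mu=\sigma\sqrt{2r_1r_2}$.

It follows that $S_r$ is comparable to $\sum_n\mu^nu_n$, the fundamental solution of $\dot\eta=-\eta+\mu\eta(t-\tau)$. Thus $\Omega(r)$ is the real root $z$ of
\begin{equation}
z+1=\sigma\sqrt{2r_1r_2}\;e^{-z\tau}.
\label{eq:root}
\end{equation}

Four nodes $i\in\mathbb{Z}_4$ suffice to attain this value. In Eq.~\eqref{eq:elem}, let the first layer couple the nodes in pairs, $(\bB^{(1)}v)_i=v_{1-i}$, and let the second be a unidirectional ring, $(\bB^{(2)}v)_i=v_{i+1}$. The vector $b=(1,0,-1,0)$ has zero mean and satisfies $[\bA^{(2)},\bA^{(1)}]b=2r_1r_2b$. Substitution shows that
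\begin{equation}
\bxi_i=e^{zt}\Big(\frac\sigma\mu(\bA^{(1)}b)_i,\;b_i,\;-\frac\sigma\mu(\bA^{(2)}b)_i\Big)
\end{equation}
solves Eq.~\eqref{eq:var} when $z$ solves Eq.~\eqref{eq:root}. For $\sigma=1$ and $r_1=r_2=3/4$, all weights are positive and the network is unstable for every delay.

\section{Worst-case networks for periodic dynamics}
\label{sec:worst}

Result (ii) uses a different network for each time interval. We now show that for periodic dynamics a single finite network sustains a growth rate arbitrarily close to $\Omega(r)$. This covers rotating and modulated waves of lasers as well, since their Jacobians are constant or periodic in a rotating frame.

Let $P$ be the period, and let $\mathcal{H}$ be the Hilbert space of $P$-periodic, square-integrable functions with values in $\mathbb{C}^d$. For $\nRe z>\lambda_0$ we define link operators on $\mathcal{H}$ by
\begin{align}
[T_e(z)y](t)=r_e\int_{-\infty}^t&e^{-z(t-t'+\tau_e)}\Phi(t,t')\nonumber\\
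&\times\bK_e(t')y(t'-\tau_e)\,dt'.
\end{align}
The function $y'=T_ey$ is the periodic solution of
\begin{equation}
\dot y'=(\bJ-z)y'+r_ee^{-z\tau_e}\bK_ey(t-\tau_e).
\label{eq:Tode}
\end{equation}
Thus $T_e(z)$ maps $\mathcal{H}$ boundedly into the periodic Sobolev space $H^1$, and it depends analytically on $z$. In particular, it is a Hilbert--Schmidt operator on $\mathcal{H}$ and a bounded operator into the continuous functions. Its norm on $\mathcal{H}$ tends to zero as $\nRe z\to\infty$.

With $T_w=T_{e_1}\cdots T_{e_n}$, put
\begin{equation}
a_n=\sup_{\|y\|\le1}\sum_{|w|=n}\|T_wy\|,\qquad\rho=\lim_{n\to\infty}a_n^{1/n}.
\label{eq:rho}
\end{equation}
The limit exists because $a_{n+l}\le a_na_l$. We show that $\rho(z)>1$ produces a network with a growing mode, and that $\rho(z)<1$ along a vertical line bounds $\Omega$.

\subsection{Construction of the network}
\label{sec:constr}

\emph{If $\rho(z_0)>1$, then some elementary network has a nonsynchronous Floquet solution whose exponent $z$ satisfies $\nRe z>\nRe z_0$.}

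By Appendix~\ref{app:signs} there are a length $L\ge2$ and signs $c_w=\pm1$ such that
\begin{equation}
W(z)=\sum_{|w|=L}c_wT_w(z)
\end{equation}
has spectral radius $\spr W(z_0)>1$. The spectral radius is continuous on compact operators \cite{NEW51}, and $W(z)\to0$ as $\nRe z\to\infty$. So at some $z_1$ with $\nRe z_1>\nRe z_0$ the operator $W(z_1)$ has an eigenvalue $1/\gamma_1$ with $|\gamma_1|=1$.

Since $L\ge2$, $W$ is an analytic family of trace class operators. The Fredholm determinant $\det[I-\gamma W(z)]$ is therefore analytic in $z$ and $\gamma$. For $\gamma=\gamma_1$ it vanishes at $z_1$, but not for large $\nRe z$. By Hurwitz's theorem it has a zero near $z_1$ for every $\gamma$ near $\gamma_1$. We may thus choose a root of unity $\gamma$, a point $z$ with $\nRe z>\nRe z_0$, and a function $y\ne0$ such that
\begin{equation}
y=\gamma W(z)y.
\end{equation}
Take an even $q$ with $\gamma^q=1$ and put $\zeta=e^{2\pi i/q}$. Then $\gamma c_w=\zeta^{\nu_w}$ for suitable integers $\nu_w$.

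In every group, label the nodes by pairs $(u,a)$, where $u$ is a word with $|u|<L$ and $a\in\mathbb{Z}_q$. As in a de Bruijn graph, the label records a sequence of link types. Node $(u,a)$ of group $e_+$ receives its $\bB^{(e)}$ input from the following node of group $e_-$:
\begin{equation}
\begin{cases}(ue,\,a)&\text{if }|u|<L-1,\\
(\emptyset,\,a+\nu_{ue})&\text{if }|u|=L-1.\end{cases}
\end{equation}
Put $y_w=\gamma c_wy$ for $|w|=L$, and define recursively $y_u=\sum_eT_e(z)y_{ue}$ for $|u|<L$. This gives $y_\emptyset=\gamma W(z)y=y$. Denoting the block of $y_u$ that belongs to group $k$ by $y_u^{(k)}$, we set
\begin{equation}
\bxi^{(k)}_{(u,a)}(t)=\zeta^ae^{zt}y_u^{(k)}(t).
\label{eq:mode}
\end{equation}

The sum over $a$ vanishes, so $\boldsymbol\Pi$ annihilates this mode. In both cases above, the $\bB^{(e)}$ input of node $(u,a)$ equals $\zeta^ae^{zt}y_{ue}^{(e_-)}$. By Eq.~\eqref{eq:Tode}, the mode therefore solves Eq.~\eqref{eq:var}. It is not synchronous, because $y\neq0$ and $\zeta\ne1$. Taking real and imaginary parts gives $\Lambda_\perp\ge\nRe z$.

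\subsection{Return to the time domain}
\label{sec:inv}

\emph{If $\beta>\lambda_0$ and $\rho(\beta+i\omega)<1$ for $0\le\omega\le2\pi/P$, then $\Omega(r)\le\beta$.}

Each $a_n(z)$ is continuous. Every point of the segment thus has a neighborhood on which some $a_n$ is bounded by a constant below one. By submultiplicativity and compactness, $\sum_na_n(z)$ is bounded on the segment.

For a unit vector $v\in\mathbb{C}^d$ and $z=\beta+i\omega$, define the periodic functions
\begin{equation}
Y_w(t;z)=r_w\sum_{l\in\mathbb{Z}}e^{-z(t+lP-t_0)}\bU_w(t+lP,t_0)v .
\end{equation}
The series converges absolutely, by Eq.~\eqref{eq:fact} with an exponent between $\lambda_0$ and $\beta$. The function $Y_\emptyset$ is bounded uniformly in $t$, $t_0$, $v$, and $\omega$, and Eq.~\eqref{eq:U} gives $Y_{ew}=T_e(z)Y_w$. Since $T_e$ is bounded into the continuous functions,
\begin{equation}
\sum_w\|Y_w(t;z)\|\le C\Big[1+\sum_{n\ge0}a_n(z)\Big]\le C''.
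\end{equation}
Fourier inversion in $\omega$ selects the term $l=0$:
\begin{equation}
r_w\bU_w(t,t_0)v=\frac P{2\pi}\int_0^{2\pi/P}e^{z(t-t_0)}Y_w(t;z)\,d\omega .
\end{equation}
Summing the norms over $w$ and over a basis of vectors $v$ yields $S_r(t,t_0)\le dC''e^{\beta(t-t_0)}$, as claimed.

\subsection{Completion of the proof}

In view of (i), it remains to find an elementary network with $\Lambda_\perp>\beta$ for every $\beta<\Omega(r)$. If $\Omega(r)=\lambda_0$, take two nodes per group and let every $\bB^{(e)}$ input come from the first node. The differences between the nodes then obey $\dot{\boldsymbol\eta}=\bJ\boldsymbol\eta$, and $\Lambda_\perp=\lambda_0$.

Otherwise we may assume $\lambda_0<\beta<\Omega(r)$. By continuity, $\Omega(\theta r)>\beta$ for some $\theta<1$. Replacing $r$ by $\theta r$ multiplies $\rho$ by $\theta$, so Sec.~\ref{sec:inv} implies that $\theta\rho(z_0)\ge1$ at some $z_0$ with $\nRe z_0=\beta$. Hence $\rho(z_0)>1$, and Sec.~\ref{sec:constr} supplies the network. This proves (iii). It also gives the formula
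\begin{equation}
\Omega(r)=\sup\big(\{\lambda_0\}\cup\{\nRe z:\nRe z>\lambda_0,\ \rho(z)>1\}\big).
\label{eq:formula}
\end{equation}

For constant Jacobians, $T_e(z)$ is a direct sum over Fourier modes of matrices whose norms tend to zero. Its $\rho$ is then the supremum over the modes, and Eq.~\eqref{eq:formula} holds with the $d\times d$ matrices
\begin{equation}
T_e(z)=r_ee^{-z\tau_e}(z-\bJ)^{-1}\bK_e .
\end{equation}
In this case $\rho/m$ is their 1-radius \cite{JIA95,PRO97}, which is NP-hard to compute in general \cite{JUN11}. It is bounded from above by the numbers $a_n^{1/n}/m$. Moreover, the Cauchy--Schwarz inequality gives $\rho_2\le\rho\le\sqrt m\,\rho_2$, where $\rho_2^2=\spr\sum_eT_e\otimes\overline{T}_e$.

\section{Example: excitatory networks}
\label{sec:exc}

For periodic firing of delay-coupled neurons, excitatory networks were found to be stable in Refs.~\cite{LEH11,DAH12}. The argument is that the stable region of the MSF contains all eigenvalues that such networks can have. It needs a single coupling matrix or commuting ones, and Sec.~\ref{sec:example} shows that this type of argument fails otherwise. We now give the exact condition.

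Consider a nonconstant periodic solution of Eq.~\eqref{eq:sync} with $\lambda_0<0$. The function $\Omega(\theta\one)$ is convex and nondecreasing in $\ln\theta$, and it tends to $\lambda_0$ as $\theta\to0$. It is therefore strictly increasing wherever it exceeds $\lambda_0$. Since $\dot\bx_s$ solves Eq.~\eqref{eq:mse} with $\gamma=\one$, we have $\Omega(\one)\ge0$. So there is a unique $\theta_c\in(0,1]$ at which $\Omega(\theta\one)$ changes sign. Applying Secs.~\ref{sec:constr} and \ref{sec:inv} on the imaginary axis gives
\begin{equation}
\theta_c^{-1}=\sup_{0\le\omega\le2\pi/P}\rho(i\omega),
\end{equation}
where $\rho$ is evaluated for $r=\one$.

Every network with $\hat\gamma<\theta_c$ is transversally stable. For every $\theta>\theta_c$, some network with $\hat\gamma\le\theta$ is unstable. This leaves two cases.

If $\theta_c=1$, no excitatory network has a positive transverse exponent. Every excitatory network with $\hat\gamma<1$ is exponentially stable, which includes all networks whose matrices are strictly positive.

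If $\theta_c<1$, choose $\theta_c<\theta<1$. Result (iii) with $r=\theta\one$ then yields an unstable elementary network, and its matrices are strictly positive.

Hence \emph{the periodic state is transversally stable on all networks with strictly positive weights if and only if $\theta_c=1$}. By Sec.~\ref{sec:sym}, this holds for cooperative dynamics whenever the orbit has no growing mode inside the synchronization manifold. We have not evaluated $\theta_c$ for the FitzHugh--Nagumo parameters of Ref.~\cite{DAH12}.

\section{Conclusion}
\label{sec:concl}

We have extended the master stability approach for group synchronization to arbitrary connections between the groups, arbitrary delays, and noncommuting coupling matrices. The path MSF is computed once from the synchronous dynamics and is then evaluated at contraction coefficients of the network. For a ring of groups it reduces to the known MSF, maximized over a disc. In general it detects instabilities that the commuting theory cannot see.

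The criterion is exact for classes of directed networks. For an individual network, or for a narrower class such as undirected networks, it is only sufficient. For chaotic dynamics we have proved exactness for stability that is uniform in the network. Whether a single finite network can then always approach the rate $\Omega(r)$ remains open.

\appendix

\section{Signed sums of operator products}
\label{app:signs}

Let $T_1,\ldots,T_m$ be compact operators on a separable complex Hilbert space, and define $\rho$ by Eq.~\eqref{eq:rho}. We prove the following statement.

\emph{If $\rho>1$, there are $L\ge2$ and signs $c_w=\pm1$ with $\spr\sum_{|w|=L}c_wT_w>1$.}

By scaling, $\rho$ is thus the supremum of the $L$th roots of these spectral radii. For matrices, this shows that the lower bounds of Ref.~\cite{OGU16} for product families come arbitrarily close to the 1-radius.

We use the Berger--Wang formula \cite{BER92} in the version of Shulman and Turovskii \cite{SHU00}. It states that a finite set $\mathcal{M}$ of compact operators on a Banach space satisfies
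\begin{equation}
\lim_{l\to\infty}\max_{V\in\mathcal{M}^l}\|V\|^{1/l}
=\limsup_{l\to\infty}\max_{V\in\mathcal{M}^l}(\spr V)^{1/l},
\label{eq:BW}
\end{equation}
where $\mathcal{M}^l$ is the set of products of $l$ elements. The first step below is a version of the extremal norms known for matrices \cite{PRO97}, and the second is an inequality of Doeblin--Fortet type.

\subsection{An invariant seminorm}

For a continuous seminorm $p$, let $(\mathcal{L}p)(y)=\sum_ep(T_ey)$. With $p_0=\|\cdot\|$, the seminorms $p_n=\mathcal{L}^np_0$ are $p_n(y)=\sum_{|w|=n}\|T_wy\|$. For $\theta>\rho$ put $q_\theta=\sum_{n\ge0}\theta^{-n}p_n$, and let $b_\theta$ be the supremum of $q_\theta$ on the unit ball. Then
\begin{equation}
\mathcal{L}q_\theta=\theta(q_\theta-p_0)\le\theta(1-1/b_\theta)q_\theta .
\label{eq:Lq}
\end{equation}
Iterating this and using $p_0\le q_\theta$ gives $\rho\le\theta(1-1/b_\theta)$. Hence $b_\theta\to\infty$ as $\theta\downarrow\rho$.

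The seminorms $q_\theta/b_\theta$ are 1-Lipschitz. Along a sequence $\theta\downarrow\rho$ they therefore converge, uniformly on compact sets, to a seminorm $p\le\|\cdot\|$. Since the $T_e$ are compact, $\mathcal{L}q_\theta/b_\theta$ converges uniformly on the unit ball. By the equality in Eq.~\eqref{eq:Lq}, so does $q_\theta/b_\theta$. Thus $p\neq0$ and $\mathcal{L}p=\rho p$, which implies
\begin{equation}
\sum_{|w|=n}p(T_wy)=\rho^np(y).
\label{eq:eig}
\end{equation}

The kernel of $p$ is closed and invariant under every $T_e$. On the quotient space the operators remain compact, and spectral radii do not increase. We may therefore assume that $p$ is a norm. From now on, $p_n$ refers to the quotient.

\subsection{Comparison with the Hilbert norm}

There is a constant $C$ with $p_1(y)\le\frac\rho2\|y\|+Cp(y)$ for all $y$. Otherwise there would be unit vectors $y_j$ with $p(y_j)\to0$ and $p_1(y_j)\ge\rho/2$. A subsequence converges weakly, and its limit is zero because $p$ is a weakly lower semicontinuous norm. Compactness then gives $p_1(y_j)\to0$ along the subsequence, a contradiction.

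Applying the inequality to all $T_wy$ with $|w|=n-1$ gives $p_n\le\frac\rho2p_{n-1}+C\rho^{n-1}p$. With $C_1=2C/\rho$, it follows that
\begin{equation}
p_n(y)\le\rho^n\big[2^{-n}\|y\|+C_1p(y)\big].
\label{eq:DF}
\end{equation}

\subsection{Choice of the signs}

Let $\varepsilon=\rho/[2m(1+C_1)]$. Take a finite $\varepsilon/2$-net in the union of the images of the unit ball under the $T_e$. At each point of the net, the Hahn--Banach theorem provides a real-linear functional that equals $p$ there and is bounded by $p$ in modulus. These functionals $\varphi_1,\ldots,\varphi_Q$ satisfy
\begin{equation}
p(T_ey)\le\sum_{j=1}^Q|\varphi_j(T_ey)|+\varepsilon\|y\|
\label{eq:net2}
\end{equation}
for all $y$ and $e$. Fix $y_0\ne0$, and choose $R\ge2Q(1+C_1)$ with $\|y_0\|\le Rp(y_0)$. Then choose $n\ge2$ so large that $2^{n-1}\ge R$ and $\rho^n>2Q$.

Suppose that $\|y\|\le Rp(y)$. Equation~\eqref{eq:DF} gives $p_l(y)\le(1+C_1)\rho^lp(y)$ for $l=n-1$ and $l=n$. Equations~\eqref{eq:eig} and \eqref{eq:net2} then yield
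\begin{equation}
\sum_j\sum_{|w|=n}|\varphi_j(T_wy)|\ge\rho^np(y)-m\varepsilon p_{n-1}(y)\ge\tfrac12\rho^np(y).
\end{equation}
Pick the $j$ with the largest contribution, let $c_w$ be the sign of $\varphi_j(T_wy)$, and put $y'=\sum_{|w|=n}c_wT_wy$. We obtain
\begin{align}
p(y')&\ge\varphi_j(y')\ge\frac{\rho^n}{2Q}\,p(y),\\
\|y'\|&\le p_n(y)\le(1+C_1)\rho^np(y)\le Rp(y').
\end{align}

The second line allows us to repeat this step indefinitely, starting from $y_0$. For the finite set $\mathcal{M}$ of all signed sums $\sum_{|w|=n}c_wT_w$, the left-hand side of Eq.~\eqref{eq:BW} is therefore at least $\rho^n/(2Q)>1$. Hence some product of $l$ elements of $\mathcal{M}$ has spectral radius greater than one. This product is a signed sum over all words of length $L=nl$, which proves the statement.

\section{Nonlinear stability}
\label{app:nonlin}

Let $\Omega(r)<0$, and consider the networks in $\mathcal{N}(r)$ with $\sum_j|A^{(e)}_{ij}|\le b$ for a fixed $b$. Excitatory networks have $b=1$. Assume that $\bx_s$ is stable inside the synchronization manifold in the following sense. For every $\varepsilon>0$, a solution of Eq.~\eqref{eq:sync} with an additive forcing $f$ stays within $\varepsilon$ of $\bx_s$, provided that its initial error and $\int\|f\|\,dt$ are small enough. Exponentially stable fixed points and orbitally exponentially stable periodic orbits have this property.

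\emph{Then there is $\varepsilon_0>0$, independent of the network, such that $\osc\bx(t)$ decays exponentially whenever the history of every node lies within $\varepsilon_0$ of $\bx_s$.}

Put $\bxi_i^{(k)}=\bx_i^{(k)}-\bx_1^{(k)}$, and let $h(t)$ be the maximum of $\osc\bx$ over $[t-\max_e\tau_e,t]$. Suppose that all nodes are within $\varepsilon\le1$ of $\bx_s$ up to time $t$. By Taylor's theorem, $\bxi$ obeys Eq.~\eqref{eq:var} with two additional terms. One is the same for all nodes of a group and does not affect $\osc$. The other is bounded by $C\varepsilon h(t)$ at every node. Here and below, the constants depend only on the dynamics, $r$, and $b$.

Choose $\kappa>0$ with $\Omega(r)<-2\kappa$. Variation of constants and Eq.~\eqref{eq:R2} give
\begin{equation}
e^{2\kappa t}h(t)\le Ch(0)+C\varepsilon\int_0^te^{2\kappa t'}h(t')\,dt'.
\end{equation}
Fix $\varepsilon$ with $C\varepsilon\le\kappa$. Gronwall's inequality then yields $h(t)\le Ce^{-\kappa t}h(0)$.

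The nodes $\bx_1^{(k)}$ solve Eq.~\eqref{eq:sync} with a forcing bounded by $Ch(t)$, whose integral is $O(\varepsilon_0)$. For small $\varepsilon_0$ they stay within $\varepsilon/2$ of $\bx_s$, and all other nodes stay within $\varepsilon/2+O(\varepsilon_0)<\varepsilon$. The supposition therefore holds for all times, and so does the decay estimate.

\end{document}
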